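\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmpl}[thm]{Example}

\newcommand{\ul}{{\mathcal L}}
\newcommand{\conf}{{\mathcal C}}
\newcommand{\sconf}{{\mathcal S}{\mathcal C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Linkages in non-Euclidean spaces]{Semiconfiguration Spaces of Linkages in Pseudo-Euclidean, Hyperbolic and Spherical Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a pseudo-Euclidean space of any indefinite signature, linkages made only of
spacelike rods trace exactly the semialgebraic sets. Each algebraic set is traced
by a linkage whose whole configuration space is isomorphic to it.
We also extend the universality theorem to hyperbolic spaces of every dimension.
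On spheres, an algebraic set is trivially covered by a configuration space
exactly when its coordinate maps are null-homotopic.
These results answer questions of Kourganoff.
\end{abstract}

\maketitle

\section{Linkages}

Join some rods by hinges, pin a few of the hinges down, and mark a few others.
Which sets of positions can the marked hinges take?
For the Euclidean plane, King \cite{K1} gave the full answer, following Kempe
\cite{Ke} and Kapovich and Millson \cite{KM}. He treated $\R^d$ in \cite{K2}.
Kourganoff \cite{Ko} proved universality theorems for the Minkowski plane, the
hyperbolic plane and the spheres. He left the following questions open, among
others \cite[\S1.2]{Ko}.
\begin{enumerate}
\item[(a)] Do the theorems hold for every nondegenerate quadratic form, and for
hyperbolic spaces of every dimension?
\item[(b)] His Minkowski linkages are allowed timelike rods. Can all the rods be spacelike?
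\item[(c)] His configuration spaces consist of several copies of the desired set.
Can there be just one?
\item[(d)] On a sphere, is every algebraic set the base of a finite trivial
covering by a configuration space?
\end{enumerate}
We answer (a) and (b) affirmatively, and also (c) for all indefinite forms.
The answer to (d) is no, and we determine exactly which sets occur.
We do not address (c) for definite forms or for curved spaces.

We work in a space $M$ of one of three kinds. The first is a real vector space
$E$ of finite dimension $d$ with a nondegenerate indefinite quadratic form
$Q(x)=\ip xx$. The second is the unit sphere $\Sp^d\subset\R^{d+1}$. The third is
hyperbolic space $\Hy^d\subset\R^{d+1}$, the upper sheet of $\ip xx=-1$ for a
form of signature $(d,1)$.

A \emph{linkage} $\ul$ is a finite connected simple graph with a length $\ell>0$
for each edge, together with a nonempty set of \emph{fixed} vertices, each
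assigned a point of $M$. A \emph{realization} is a map $\varphi$ from the
vertices to $M$ which sends the fixed vertices to their assigned points and puts
the ends of each edge at distance $\ell$. In $E$ the last condition means
$$Q(\varphi(v)-\varphi(w))=\ell^2>0,$$
so all our edges are spacelike. The realizations form the \emph{configuration
space} $\conf(\ul)$. For a list $W=(w_1,\dots,w_n)$ of distinct vertices, let
$$\rho_W\colon\conf(\ul)\to M^n,\qquad
\rho_W(\varphi)=(\varphi(w_1),\dots,\varphi(w_n)).$$
The image of $\rho_W$ is the \emph{semiconfiguration space} $\sconf(\ul,W)$.

A polynomial bijection of real algebraic sets is an \emph{isomorphism} if its
inverse is given by rational functions with nowhere vanishing denominators.
A map is \emph{smooth} if it is the restriction of a smooth map defined on an
ambient open set. A smooth map onto $X$ is a \emph{finite trivial covering} if its
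domain is a finite disjoint union of closed sets, each mapped diffeomorphically
onto $X$. An impossible linkage traces the empty set, so we assume throughout
that $X$ is nonempty.

\begin{thm}\label{thm:a}
Let $X\subset E^n$.
\begin{enumerate}
\item $X$ is a semiconfiguration space if and only if it is semialgebraic.
\item If $X$ is algebraic, then $\ul$ and $W$ can be chosen so that $\rho_W$ is an
isomorphism from $\conf(\ul)$ onto $X$.
\item If we require instead that no vertex be fixed, the semiconfiguration spaces
are exactly the semialgebraic sets invariant under the isometries of $E$.
\end{enumerate}
\end{thm}

Replacing $Q$ by $-Q$ gives the same theorem for linkages with only timelike
edges. The interior of any compact smooth manifold, with or without boundary, is
diffeomorphic to a nonsingular real algebraic set \cite{AK}. So every such
interior is diffeomorphic to the entire configuration space of a spacelike linkage in $E$.

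\begin{thm}\label{thm:b}
Let $d\ge3$ and $X\subset(\Hy^d)^n$.
\begin{enumerate}
\item $X$ is a semiconfiguration space if and only if it is compact and semialgebraic.
\item If $X$ is compact and algebraic, then $\ul$ and $W$ can be chosen so that
$\rho_W$ is a finite trivial covering of $X$.
\end{enumerate}
\end{thm}

The case $d=2$ is due to Kourganoff. He also proved the analogue of the first part
for all spheres. The analogue of the second part meets a topological
obstruction, and this obstruction is the only one.

\begin{thm}\label{thm:c}
Let $d\ge2$ and let $X\subset(\Sp^d)^n$ be algebraic. The following are equivalent.
\begin{enumerate}
\item There are $\ul$ and $W$ such that $\rho_W$ is a finite trivial covering of $X$.
\item There are $\ul$ and $W$ such that $\rho_W$ maps onto $X$ and has a continuous section.
\item Each of the $n$ coordinate maps $X\to\Sp^d$ is homotopic to a constant.
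\end{enumerate}
\end{thm}

\begin{exmpl}
If $\dim X<d$, no coordinate map is onto, so the three conditions hold.
They fail for the graph $X\subset(\Sp^d)^2$ of a hyperplane reflection.
This failure does not depend on our conventions about connectedness and fixed
vertices. If the component of $w_1$ had no fixed vertex, we could rotate that
component arbitrarily, and $X$ is invariant neither under rotations of the first
factor nor under simultaneous rotations of both. So $w_1$ is connected to a
fixed vertex, which is all the proof of the obstruction uses.
\end{exmpl}

We follow the plan of \cite{K1}: build linkages for a few elementary operations,
compose them to evaluate a polynomial, pin the output, and forget all but the
marked vertices. The elementary linkages have to be different. In $E$ we move
rigid bodies by translations, and we replace the Peaucellier inversor by the two
null coordinates $s$ and $1/s$ of a unit vector. In curved spaces we compute
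on a two-sphere, and then carry the result to its destination along a homotopy.

\section{Constructing spacelike linkages}

This section is devoted to the following statement.

\begin{thm}\label{thm:d}
For every algebraic set $X\subset E^n$ there are $\ul$ and $W$ such that $\rho_W$
is an isomorphism onto $X$. The linkage has exactly $d+1$ fixed vertices. They are
affinely independent, and every two are joined by an edge.
\end{thm}

A \emph{Lorentz plane} is a two-dimensional linear subspace $\Pi\subset E$ on which
$Q$ is nondegenerate and indefinite. In $\Pi$, no nonzero null vector is
orthogonal to a vector $u$ with $Q(u)>0$. Applying this to $z-\lambda u$, we get
\begin{equation}\label{eq:line}
u,z\in\Pi,\quad Q(u)>0,\quad \ip zu=\lambda Q(u),\quad Q(z)=\lambda^2Q(u)
\quad\Longrightarrow\quad z=\lambda u.
\end{equation}

\subsection{Rigid bodies}

Let $K\subset E$ be a finite set containing $0$. There are affinely independent
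points $p_0,\dots,p_d$ with $Q(p_i-p_j)>0$ for $i\ne j$, and $Q(p_i-z)>0$ for
$z\in K$. To find them, take the points $(i+1)Tv$, where $Q(v)>0$ and $T$ is large,
and perturb them slightly.

A \emph{body} is a copy of the graph on $K\cup\{p_0,\dots,p_d\}$ which joins each
$p_i$ to all the other vertices, with the lengths these edges have in $E$.
We call the vertices $p_i$ its \emph{frame}.

Every realization of a body is the restriction of an isometry of $E$. Indeed, the
edge lengths in the frame determine the Gram matrix of the vectors $p_i-p_0$. This
matrix is nondegenerate, so the frame is placed by an isometry. The other
vertices follow, because a point $x$ is determined by the numbers $Q(x-p_i)$.

We say that a body is \emph{at $t$} if it is placed by the translation
$z\mapsto z+t$. One body, the \emph{base}, has its frame fixed at
$p_0,\dots,p_d$, so it is at $0$. No other vertex will be fixed.

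The construction will require $K$ to contain finitely many specified points. They do
not depend on the frame, so we may choose $K$, and then the frame, at the end.

\subsection{Sliding without turning}

Let $\Pi$ be a Lorentz plane and let $\ell>0$. Put $a_0=0$, and choose a basis
$a_1,\dots,a_{d-2}$ of $\Pi^\perp$ so small that $\ell^2+Q(a_i)>0$ for all $i$.
Choose a finite set $Z\subset E$ such that the only polynomial of degree at most
two vanishing on $Z$ is zero. We require $K$ to contain all the points $z-a_i$
with $z\in Z$.

A \emph{slider of type $(\Pi,\ell)$} from one body to another is the following set
of edges. For each $z\in Z$ and $0\le i\le d-2$, join the vertex $z-a_i$ of the
first body to the vertex $z$ of the second by an edge of length
$\sqrt{\ell^2+Q(a_i)}$.

\begin{lem}\label{lem:slider}
Suppose the first body is at $t$. Then the slider is realized if and only if the
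second body is at $t+u$ for some $u\in\Pi$ with $Q(u)=\ell^2$.
\end{lem}

\begin{proof}
Let the second body be placed by the isometry $\gamma$, and put
$\delta(z)=\gamma(z)-z-t$. The edges say that
$Q(\delta(z)+a_i)=\ell^2+Q(a_i)$ for all $z\in Z$ and all $i$. Equivalently,
$$Q(\delta(z))=\ell^2,\qquad \ip{\delta(z)}{a_i}=0\qquad(z\in Z).$$
Since $\delta$ is affine, these equations then hold for every $z\in E$. So the
affine subspace $\delta(E)$ lies in the hyperbola $\{u\in\Pi\mid Q(u)=\ell^2\}$.
A hyperbola contains no line, so $\delta$ is a constant $u$. The converse follows
from the same equations.
\end{proof}

\subsection{Adding vectors}

Write $H(\Pi)=\{u\in\Pi\mid Q(u)=1\}$. Fix Lorentz planes $\Pi_1,\dots,\Pi_k$, not
necessarily distinct, and variables $u_i\in H(\Pi_i)$. By a \emph{combination} we
mean an expression $\Lambda(u)=\sum\lambda_iu_i$ with real coefficients, at least
two of them nonzero.

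\begin{lem}\label{lem:vector}
Let $Y\subset\prod H(\Pi_i)$ be defined by finitely many equations of the forms
$$\Lambda(u)=c\quad(c\in E),\qquad\qquad Q(\Lambda(u))=\ell^2\quad(\ell>0).$$
Let $\Lambda_1,\dots,\Lambda_n$ be further combinations. Then there is a linkage
whose realizations correspond bijectively to the points $u\in Y$, by maps affine
in both directions, and which has distinct vertices $w_j$ placed at $\Lambda_j(u)$.
Its fixed vertices are the frame of the base.
\end{lem}

\begin{proof}
For each $i$, attach a body to the base by a slider of type $(\Pi_i,1)$. These
bodies are at arbitrary points $u_i\in H(\Pi_i)$. Every later body will be attached
to an earlier one by a slider, so by Lemma \ref{lem:slider} it is placed by a
translation. We use two constructions. In each, the new bodies have
exactly one possible position.

\emph{Multiples.} Suppose bodies at $t$ and $t+u$ are joined by a slider of type
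$(\Pi,\ell)$, and let $\lambda\ne0,1$. Join a new body to them by sliders of types
$(\Pi,|\lambda|\ell)$ and $(\Pi,|\lambda-1|\ell)$ respectively. It is at $t+z$, where $z\in\Pi$,
$Q(z)=\lambda^2\ell^2$ and $Q(z-u)=(\lambda-1)^2\ell^2$. Then
$\ip zu=\lambda\ell^2$, so $z=\lambda u$ by \eqref{eq:line}. This position does
realize both sliders.

\emph{Parallelograms.} Suppose a body at $t$ is joined to a body at $t+u$ by a
slider of type $(\Pi,\ell)$, and to a body at $t+v$ by one of type $(\Pi',\ell')$.
Join a new body to the one at $t+v$ by a slider of type $(\Pi,\ell)$, and to the
one at $t+u$ by a slider of type $(\Pi',\ell')$. It is at $t+v+u'$, where
$u'\in\Pi$ and $Q(u')=\ell^2$.

Now brace the figure as in \cite{KM}. Use the first construction to put bodies at
the midpoints of the two sliders of type $(\Pi',\ell')$, and join these bodies by
a slider of type $(\Pi,\ell)$. Their positions differ by $(u+u')/2$. So
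$Q(u+u')=4\ell^2$, hence $\ip u{u'}=\ell^2$, and $u'=u$ by \eqref{eq:line}.
Conversely, $u'=u$ realizes all the new sliders.

Suppose we have a chain of sliders through bodies at $0=c_0,c_1,\dots,c_r$.
Start with a body at $\lambda u_i$ joined to the base, where $\lambda\ne0$.
Successive parallelograms give bodies at
$c_1+\lambda u_i,\dots,c_r+\lambda u_i$, and the last of these extends the chain.
By induction we can place a new body at any combination $\Lambda(u)$. Its vertex
$0$ is then at $\Lambda(u)$. This provides the vertices $w_j$.

To impose $Q(\Lambda(u))=\ell^2$, join such a vertex to the vertex $0$ of the base
by an edge of length $\ell$. To impose $\Lambda(u)=c$, require $c\in K$, and join
such a vertex to each frame vertex $p_i$ of the base by an edge of length
$\sqrt{Q(c-p_i)}$.
\end{proof}

\subsection{Storing a number}

Let $e,f$ be null vectors with $\ip ef=1/2$, and let $\Pi$ be their span. Then
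$Q(\alpha e+\beta f)=\alpha\beta$, so $H(\Pi)$ consists of the vectors
$se+s^{-1}f$ with $s\ne0$. We would like to use $se$ and $s^{-1}f$ separately.

A \emph{register} in $\Pi$ consists of four variables $u,v,u',v'\in H(\Pi)$ subject to
\begin{equation}\label{eq:reg}
Q(u+v)=Q(u'+v')=\tfrac92,\qquad \tfrac13(2v'-u')=\tfrac13(2v-u)+e.
\end{equation}
These equations have the forms allowed in Lemma \ref{lem:vector}.

\begin{lem}\label{lem:reg}
The solutions of \eqref{eq:reg} correspond bijectively to the real numbers
$s\ne0,-1$, through $u=se+s^{-1}f$. The four vectors are linear combinations of
$e$ and $f$ whose coefficients are constant multiples of $s^{\pm1}$ and
$(s+1)^{\pm1}$. Moreover
\begin{equation}\label{eq:read}
\tfrac13(2v-u)=se,\qquad \tfrac23(2u-v)=s^{-1}f.
\end{equation}
\end{lem}

\begin{proof}
Write $u=se+s^{-1}f$ and $v=rse+(rs)^{-1}f$. Then $Q(u+v)=2+r+r^{-1}$, so $r$ is
$2$ or $1/2$. The vector $\frac13(2v-u)$ equals $se$ if $r=2$, and $s^{-1}f$ if
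$r=1/2$. The same holds for $u',v'$, with parameters $s',r'$. In particular
$\frac13(2v'-u')$ is a nonzero null vector.

Since $s^{-1}f+e$ is not null, the last equation of \eqref{eq:reg} forces $r=2$.
It then reads $\frac13(2v'-u')=(s+1)e$, which holds exactly when $r'=2$ and
$s'=s+1$. The remaining claims follow by substitution.
\end{proof}

We call $s$ the \emph{value} of the register. By \eqref{eq:read}, Lemma
\ref{lem:vector} lets us impose two kinds of equation, each with a constant term
allowed:
\begin{itemize}
\item any linear equation among the values of registers whose planes share the
vector $e$;
\item any linear equation among the reciprocals of the values of registers in a
single plane.
\end{itemize}

\subsection{How to multiply}

Work in one plane. Given a register with value $y$, add registers with values
$y'$ and $t$, and impose
$$y'=y+1,\qquad \frac1t=\frac1y-\frac1{y'}.$$
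Then $t=t(y):=y^2+y$. Squaring by means of reciprocals is also the method of
\cite{K1}. Given values $y$ and $z$, we can now add registers with values
$y+z$, $t(y)$, $t(z)$ and $t(y+z)$, and finally one with value
$$\tfrac12\bigl(t(y+z)-t(y)-t(z)\bigr)=yz.$$
In any solution, all the new values are polynomials in $y$ and $z$. If $y,z>0$,
they are all positive, so they avoid $0$ and $-1$, and a solution exists.

Let $B\subset\R^N$ be an algebraic set all of whose points have positive
coordinates. Take one register for each coordinate. Compute every nonconstant
monomial which occurs in the equations of $B$, and impose those equations as
linear equations among the monomials. Every solution of the resulting system
lies over a point of $B$. By positivity, each point of $B$ lies under exactly one
solution, and all the values in it are positive polynomial functions on $B$.

\subsection{Tracing an algebraic set}

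We can now prove Theorem \ref{thm:d}. Choose null vectors $e,f_1$ with
$\ip e{f_1}=1/2$, and a basis $b_2,\dots,b_{d-1}$ of their orthogonal complement.
Put
$$f_k=f_1+b_k-Q(b_k)e\qquad(2\le k\le d-1).$$
Each $f_k$ is null and has $\ip e{f_k}=1/2$, and $e,f_1,\dots,f_{d-1}$ is a basis of
$E$. We use this basis for coordinates on each factor of $E^n$.

For each of the $nd$ coordinates $x$, take four variables $P,P',R,R'$ subject to
$$P'=(P-P')^2+1,\qquad PR=1,\qquad P'R'=1.$$
Add the equations of $X$, with $P-P'$ in place of $x$. Let $B$ be the solution set.
On $B$ we have $P=x^2+x+1$ and $P'=x^2+1$. So $B$ is isomorphic to $X$, and all its
coordinates are positive. Represent $B$ as above by registers in the plane
spanned by $e$ and $f_1$.

If $x$ is a coefficient of $e$, then $xe=Pe-P'e$ is a combination, by
\eqref{eq:read}. If $x$ is a coefficient of $f_k$, add two registers in the plane
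spanned by $e$ and $f_k$, and impose that their values be $R$ and $R'$. Then
$xf_k=R^{-1}f_k-R'^{-1}f_k$ is a combination, again by \eqref{eq:read}.
Summing, we express each of the $n$ components of a point of $X$ as a combination
$\Lambda_j$.

Apply Lemma \ref{lem:vector} to all these registers and equations. The resulting
map $\rho_W$ is a bijection onto $X$. Each value is a positive rational function
on $X$ with nowhere vanishing denominator. By Lemma \ref{lem:reg}, the inverse of
$\rho_W$ is therefore given by rational functions with nowhere vanishing
denominators. This proves Theorem \ref{thm:d}.

\section{Constructing linkages in curved spaces}

In this section $M$ is $\Sp^d$ with $d\ge2$, or $\Hy^d$ with $d\ge3$. In either
case, prescribing the distance between two points is the same as prescribing their
inner product. Let $G$ be the identity component of the isometry group of $M$,
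acting linearly on $\R^{d+1}$.

Fix a nonempty compact real algebraic set $A$. The \emph{radical functions} on $A$
form the smallest algebra of real functions which contains the polynomials, and
contains $f^{-1/2}$ whenever it contains a positive function $f$. They are smooth.
Square roots and reciprocals of positive radical functions are radical.
A map into $M$ or $G$ is \emph{radical} if its coordinates are. Closeness of maps
on $A$ will always be uniform closeness.

\begin{thm}\label{thm:e}
Let $g_1,\dots,g_n\colon A\to M$ be radical maps, each homotopic to a constant.
Then there are a linkage $\ul$, distinct vertices $w_1,\dots,w_n$, and a finite
trivial covering $\pi\colon\conf(\ul)\to A$ such that
$\varphi(w_i)=g_i(\pi(\varphi))$ for all $i$ and $\varphi$.
\end{thm}

Every vertex we construct will be connected to a fixed vertex. To make the graph
connected, join any two fixed vertices with different positions by an edge of
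the correct length.

\subsection{Computing on a two-sphere}

Choose a positive definite subspace $V\subset\R^{d+1}$ of dimension three, and
identify it with Euclidean $\R^3$. Let $a=0$ if $M=\Sp^d$. If $M=\Hy^d$, let $a$ be
$\sqrt2$ times a point of $M\cap V^\perp$. Then
$$\Sigma=\{\,a+u\mid u\in V,\ \ip uu=1\,\}$$
is a round two-sphere in $M$.

The space $V^\perp$ has a basis consisting of points of $M$. Edges to vertices fixed
at these points confine a vertex to $\Sigma$. On $\Sigma$, an edge prescribes the
angle between the corresponding unit vectors $u$. So we can build any spherical
linkage on $\Sigma$. Consider the circle
$$C=\{\,a+(\xi,\eta,1)/\sqrt2\mid \xi^2+\eta^2=1\,\}\subset\Sigma.$$

The next lemma uses von Staudt's constructions, with incidence expressed by right
angles. This use of polarity is taken from \cite{KM}; see also \cite{M}.

\begin{lem}\label{lem:staudt}
For every nonempty algebraic set $Z\subset C^k$ there are $\ul$ and $W$ such that $\rho_W$
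is a finite trivial covering of $Z$.
\end{lem}

\begin{proof}
Confine each of $k$ input vertices to $C$, by an edge of angle $\pi/4$ to a vertex
fixed at $a+(0,0,1)$. A unit vector $u\in V$ represents both a point and a line of
the projective plane, and incidence is orthogonality. In the affine chart
$(x,y)\leftrightarrow(x,y,1)$, the inputs represent the finite points
$(\xi_j,\eta_j)$. Constant points and lines are represented by fixed vertices.

Suppose the vectors $u,u'$ of two earlier vertices are never proportional. Join a
new vertex to both by edges of angle $\pi/2$. It has exactly two positions,
$\pm(u\times u')/|u\times u'|$. They depend smoothly on $u$ and $u'$, and they
represent the same join or meet.

We may therefore draw the horizontal line, the vertical line, or the line of slope
$-1$ through a finite point. We may intersect two lines which are never parallel.
We may also join the origin to a point $(1,y)$. These steps convert between
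$(x,y)$ and the pair $(x,0),(0,y)$, and between $(t,0)$ and $(0,t)$.
The line of slope $-1$ through $(x,y)$ meets the first axis at $(x+y,0)$.
The line through the origin and $(1,y)$ meets the vertical through $(x,0)$ at
$(x,xy)$.

So we can construct $(F,0)$ for any polynomial $F$ in the $\xi_j$ and $\eta_j$, and
no step degenerates for any input. The configuration space so far is a finite
trivial covering of $C^k$. Choose $F$ with zero set $Z$, and add an edge of angle
$\pi/2$ which puts $(F,0)$ on the line $x=0$. This restricts every sheet to $Z$.
\end{proof}

\subsection{Reachable maps}

We define the \emph{reachable} maps $A\to M$ inductively. Constant maps are
reachable, and so are radical maps with values in $C$. All others arise from the
following rule.
\begin{itemize}
\item[($*$)] Let $m_0,\dots,m_d$ be reachable maps whose values are linearly
independent at each point of $A$. Let $g$ be a radical map, different from each
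$m_j$, such that each $\ip g{m_j}$ is constant. Then $g$ is reachable.
\end{itemize}

\begin{lem}\label{lem:reach}
The conclusion of Theorem \ref{thm:e} holds for any maps $g_1,\dots,g_n$ obtained
by $(*)$ from reachable maps.
\end{lem}

\begin{proof}
The derivations of the $g_i$ use finitely many radical maps
$h_1,\dots,h_k\colon A\to C$. Their coordinates are built by finitely many
operations $f\mapsto f^{-1/2}$. For each such operation in turn, adjoin a real
variable $t$ with the equation $t^4f=1$. It has exactly two solutions
$\pm f^{-1/4}$, and $t^2=f^{-1/2}$ for both. We obtain a compact algebraic set $B$
and a finite trivial covering $B\to A$, such that each $h_i$ pulls back to a
polynomial map on $B$.

Rescale so that $B\subset(-1,1)^N$. Let $Z\subset C^{N+k}$ be defined by two
conditions. The numbers $\xi_1,\dots,\xi_N$ are the coordinates of a point of $B$,
and the last $k$ entries are the values of $h_1,\dots,h_k$ at that point.
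Then $Z$ is algebraic. It is a finite trivial covering of $B$, with the sheets given by the
signs of $\eta_1,\dots,\eta_N$. Lemma \ref{lem:staudt} gives a linkage with a
finite trivial covering $\pi$ of $A$, and with vertices placed at
$h_i\circ\pi$. Add fixed vertices for the constant maps.

For each use of $(*)$, add a new vertex and join it to the vertices for
$m_0,\dots,m_d$. Give the edges the constant positive lengths
$\operatorname{dist}(g,m_j)$. The position $g\circ\pi$ satisfies these conditions.
No other position does, since a vector is determined by its inner products with a
basis. So the configuration space changes only by a diffeomorphism. A last use of
$(*)$ for each $g_i$ gives distinct vertices $w_i$.
\end{proof}

\subsection{Getting off the circle}

Call a continuous map $h\colon A\to M$ \emph{stable} if every radical map
$A\to M$ sufficiently close to $h$ is obtained by $(*)$ from reachable maps.

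\begin{lem}\label{lem:const}
Some constant map is stable.
\end{lem}

\begin{proof}
We begin with an observation. Let $\gamma\in G$ and $c\in\gamma C$. Suppose
$z\in M$ is not orthogonal to the tangent vector of $\gamma C$ at $c$. Then for
each radical map $g$ close to $z$, there is a radical map $m\colon A\to\gamma C$
close to $c$ with
\begin{equation}\label{eq:crank}
\ip gm=\ip zc.
\end{equation}
Indeed, in the coordinates $(\xi,\eta)$ of $\gamma C$, equation \eqref{eq:crank}
describes a line. For $g=z$ it crosses the unit circle transversally at $c$. So
for nearby $g$ the discriminant is positive, and the quadratic formula gives $m$.

Let $c_0,c_1,c_2$ be equally spaced points of $C$. None of them is orthogonal to
the tangent vector of $C$ at another. Let $D$ be the plane spanned by the
differences of points of $C$. Choose a basis $a_1,\dots,a_{d-1}$ of $D^\perp$
consisting of points of $M$. The components of $c_1$ and $c_2$ in $D$ are
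independent, so $a_1,\dots,a_{d-1},c_1,c_2$ is a basis of $\R^{d+1}$.

Fix $\gamma\in G$ close to the identity, and let $g\colon A\to\gamma C$ be a radical
map close to $\gamma c_0$. Each $\ip g{\gamma a_i}$ is constant. The observation
gives radical maps $m_1,m_2\colon A\to C$, close to $c_1$ and $c_2$, with
$\ip g{m_1}$ and $\ip g{m_2}$ constant. The maps
$\gamma a_1,\dots,\gamma a_{d-1},m_1,m_2$ are pointwise independent and different
from $g$. So $g$ is reachable.

Now choose $\gamma_0,\dots,\gamma_d$ close to the identity so that the points
$\gamma_jc_0$ are linearly independent. This is possible because every nonempty open
subset of $M$ spans $\R^{d+1}$. Let $g\colon A\to M$ be a radical map close
to $c_1$. The observation gives radical maps $m_j\colon A\to\gamma_jC$, close to
$\gamma_jc_0$, with $\ip g{m_j}$ constant. These maps are reachable by the previous
paragraph, and $(*)$ applies to $g$. So the constant map $c_1$ is stable.
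\end{proof}

\subsection{Following a homotopy}

For a continuous map $R\colon A\to G$ and a point $v\in M$, write $Rv$ for the map
$x\mapsto R(x)v$.

\begin{lem}\label{lem:frame}
If $Rv$ is stable for one $v\in M$, then $Rv'$ is stable for every $v'\in M$.
\end{lem}

\begin{proof}
Choose $\varepsilon>0$ such that all radical maps within $\varepsilon$ of $Rv$ are
reachable. Choose linearly independent points $v_0,\dots,v_d\in M$, different from
$v'$ and within $\varepsilon/2$ of $v$.

Let $g$ be a radical map close to $Rv'$. Complete $v'$ to an orthonormal basis
$v',b_1,\dots,b_d$ of $\R^{d+1}$, and approximate each $Rb_i$ by a polynomial map.
Apply the Gram--Schmidt process to $g$ followed by these approximations. The process
uses only radical operations. It gives a radical map $R'\colon A\to G$, close to
$R$, with $R'v'=g$.

If $g$ and the approximations are close enough, each $R'v_j$ is within
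$\varepsilon$ of $Rv$, and hence reachable. These maps are pointwise independent
and different from $g$, and $\ip g{R'v_j}=\ip{v'}{v_j}$ is constant. So $(*)$
applies to $g$.
\end{proof}

Call $R$ \emph{good} if the maps $Rv$ are stable. The constant map $1$ is good, by
Lemmas \ref{lem:const} and \ref{lem:frame}. Suppose $R$ is good, and $S$ is a
continuous map from $A$ to the stabilizer $G_v$ of a point $v$. Then $RSv=Rv$, so
$RS$ is good by Lemma \ref{lem:frame}. Thus every finite product of continuous maps
into point stabilizers is good.

\begin{lem}\label{lem:factor}
Every continuous map $R\colon A\to G$ homotopic to the constant map $1$ is a finite
product of continuous maps into point stabilizers.
\end{lem}

\begin{proof}
Identify the Lie algebra of $G$ with $\bigwedge^2\R^{d+1}$, where $x\wedge y$ acts by
$z\mapsto\ip yzx-\ip xzy$. Let $v_0,\dots,v_d\in M$ be a basis of $\R^{d+1}$, and let
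$v^0,\dots,v^d$ be the dual basis. Since $d\ge2$, for any $i,j$ there is a
$k\ne i,j$, and $v^i\wedge v^j$ annihilates $v_k$. So the Lie algebras of the groups
$G_{v_k}$ span that of $G$.

Hence multiplication $G_{v_0}\times\dots\times G_{v_d}\to G$ is a submersion at the
identity, and it has a continuous section over a neighborhood $U$ of $1$. This proves
the lemma for maps into $U$. In general, let $R_t$ be a homotopy from $1$ to $R$.
Since $A$ is compact, there are $0=t_0<\dots<t_r=1$ such that each
$R_{t_{i-1}}^{-1}R_{t_i}$ takes values in $U$. Their product is $R$.
\end{proof}

To finish the proof of Theorem \ref{thm:e}, fix $v\in M$ and choose a homotopy from
the constant map $v$ to $g_i$. The map $G\to M$, $\gamma\mapsto\gamma v$, is a fiber
bundle, so the homotopy lifts to one starting at the constant map $1$. Thus
$g_i=Rv$ with $R$ homotopic to $1$. By Lemma \ref{lem:factor}, $R$ is good, so $g_i$
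is stable. Since $g_i$ is itself radical, it is obtained by $(*)$ from reachable
maps. Lemma \ref{lem:reach} completes the proof.

\section{Proofs of Theorems \ref{thm:a}, \ref{thm:b} and \ref{thm:c}}

We use three known facts. Projections of semialgebraic sets are semialgebraic, by
the Tarski--Seidenberg theorem. Every semialgebraic set is a projection of a real
algebraic set. For these two, see \cite{BCR}. The third is \cite[Lemma 3.1]{K1}:
the closure of a semialgebraic set is the image of a real algebraic set under a
proper polynomial map.

\begin{proof}[Proof of Theorem \ref{thm:a}]
Part 2 is contained in Theorem \ref{thm:d}.

For part 1, a configuration space is algebraic, so a semiconfiguration space is
semialgebraic. Conversely, a semialgebraic set $X$ is the projection of an algebraic
set $X'\subset E^n\times\R^m$. Embed $\R$ as a line in $E$, so that
$X'\subset E^{n+m}$. Apply Theorem \ref{thm:d} to $X'$, and keep only the first $n$
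marked vertices.

For part 3, if no vertex is fixed, an isometry carries realizations to
realizations. So the semiconfiguration space is invariant, and it is semialgebraic
as before. Conversely, let $X$ be invariant and semialgebraic. Take the linkage
just constructed for $X$, and release its $d+1$ fixed vertices. They form the frame of
a body, so they are always placed by an isometry. The new realizations are
therefore exactly the old ones composed with isometries, and the
semiconfiguration space is still $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:b}]
A linkage is connected and has a fixed vertex, so its configuration space is
compact. It is also semialgebraic. Hence so are its semiconfiguration spaces.

Conversely, let $X$ be compact and semialgebraic. By \cite[Lemma 3.1]{K1}, we have $X=q(A)$,
where $A$ is algebraic and $q=(g_1,\dots,g_n)$ is a proper polynomial map. Then $A$ is
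compact. Since $\Hy^d$ is contractible, every $g_i$ is homotopic to a constant.
Theorem \ref{thm:e} gives a linkage with $\rho_W=q\circ\pi$, so
$\sconf(\ul,W)=X$. If $X$ is algebraic, take $A=X$ and let $q$ be the inclusion.
Then $\rho_W=\pi$ is a finite trivial covering.
\end{proof}

The same proof applies to compact sets which are algebraic in the half-space model
used in \cite{Ko}, or in either ball model. On such sets the change of coordinates to
the hyperboloid is a radical map.

\begin{proof}[Proof of Theorem \ref{thm:c}]
Condition 1 clearly implies condition 2. Condition 3 implies condition 1 by Theorem
\ref{thm:e}, applied to $A=X$ and its coordinate maps.

Assume condition 2, and let $\sigma$ be a section. Each vertex $v$ gives a continuous
map $\sigma_v\colon X\to\Sp^d$, defined by $\sigma_v(x)=\sigma(x)(v)$. If $v$ is fixed, then
$\sigma_v$ is constant. Suppose $v$ and $w$ are joined by an edge. If its length is
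less than $\pi$, then $\sigma_v$ and $\sigma_w$ are homotopic along shortest arcs. If
its length is $\pi$, then $\sigma_w=-\sigma_v$. In either case, $\sigma_w$ is homotopic
to a constant whenever $\sigma_v$ is. Since each $w_i$ is connected to a fixed vertex,
each $\sigma_{w_i}$ is homotopic to a constant. These are the coordinate maps of $X$,
so condition 3 holds.
\end{proof}

\end{document}
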